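\documentclass[a4paper,leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\mathrm{div}_x\,}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\one}{\bm{1}}

\begin{document}

\title{On the entropy rate admissibility of self-similar solutions to the compressible isentropic Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Riemann data for the isentropic Euler system in two space dimensions, with pressure $p(\rho)=\rho^\gamma$, $\gamma\geq1$, whose self-similar solution satisfies the entropy rate admissibility criterion of Dafermos. Chiodaroli and Kreml showed that for $1\leq\gamma<3$ the criterion fails for some data producing two strong shocks. We prove that for every $\gamma\neq3$ it fails as soon as the self-similar solution contains a shock, however weak. For $\gamma=3$, on the contrary, no bounded weak solution has a greater dissipation rate than a self-similar solution made of shocks and rarefaction waves. Finally, a jump of the tangential velocity violates the criterion for every $\gamma$, unless the two states are separated by a vacuum region which widens at a speed of at least $1/\sqrt3$ times the jump.
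\end{abstract}

\section{Introduction}

The subject of this paper is the isentropic Euler system in the plane,
\begin{equation}\label{eq:euler}
\left\{\begin{array}{l}
\de_t\rho+\dv(\rho v)=0\\
\de_t(\rho v)+\dv(\rho v\otimes v)+\nabla_x[p(\rho)]=0\\
(\rho,v)(\cdot,0)=(\rho^0,v^0),
\end{array}\right.
\end{equation}
for the density $\rho$ and the velocity $v$ of a gas with pressure $p(\rho)=\rho^\gamma$, $\gamma\geq1$. The energy density and the energy flux are
\[
\eta=\tfrac12\rho|v|^2+P(\rho),\qquad q=(\eta+p(\rho))\,v,
\]
where $P(\rho)=\rho^\gamma/(\gamma-1)$ for $\gamma>1$ and $P(\rho)=\rho\log\rho$ for $\gamma=1$. A \emph{weak solution} is a pair $(\rho,v)\in L^\infty(\R^2\times(0,\infty))$, $\rho\geq0$, which satisfies \eqref{eq:euler} in the sense of distributions. It is \emph{admissible} if also
\begin{equation}\label{eq:energy}
\de_t\eta+\dv q\leq0.
\end{equation}
In both cases the test functions need not vanish at $t=0$, and the corresponding initial terms are included. We work with Riemann data
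\begin{equation}\label{eq:data}
(\rho^0,v^0)(x)=\begin{cases}(\rho_-,v_-)&\text{if }x_2<0\\ (\rho_+,v_+)&\text{if }x_2>0,\end{cases}
\end{equation}
where $\rho_\pm>0$ and $v_\pm=(v_{\pm1},v_{\pm2})$ are constant. The classical \emph{self-similar solution}, a function of $x_2/t$, is denoted by $(\rho_c,v_c)$.

The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} has revealed that \eqref{eq:energy} does not characterize $(\rho_c,v_c)$. There are infinitely many admissible solutions when $(\rho_c,v_c)$ contains a shock \cite{CDK,CK,KM}, and when it is a single contact discontinuity \cite{Ho} (see also \cite{KS}). Uniqueness does hold if $v_{-1}=v_{+1}$ and only rarefaction waves are present \cite{CC,FK}.

\subsection{Entropy rate admissibility criterion}

Dafermos \cite{Da1} proposed to retain only those solutions whose total entropy, here the total energy, decreases as fast as possible. We use the form given to this criterion by Chiodaroli and Kreml \cite{CK}. With $Q_L=(-L,L)^2$, let
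\[
E_L[\rho,v](t)=\int_{Q_L}\eta\dd x,\qquad
D_L[\rho,v](\tau)=\operatorname*{ess\,lim\,sup}_{t\downarrow\tau}\frac{E_L[\rho,v](t)-E_L[\rho,v](\tau)}{t-\tau}.
\]
Here $E_L(\tau)$ is computed from the representative of $(\rho,\rho v)$ which is weakly$^\star$ continuous in time. Thus $D_L$ is the right derivative of $E_L$ whenever that derivative exists.

\begin{definition}[Entropy rate admissible solution]\label{d:rate}
A weak solution $(\rho,v)$ is \emph{entropy rate admissible} if for some $L^*>0$ the following does not occur: another weak solution $(\tilde\rho,\tilde v)$ agrees with $(\rho,v)$ up to a time $\tau\geq0$, and $D_L[\tilde\rho,\tilde v](\tau)<D_L[\rho,v](\tau)$ for all $L\geq L^*$.
\end{definition}

The criterion was first tested on piecewise smooth one-dimensional solutions by Dafermos \cite{Da1} and Hsiao \cite{Hs}. Feireisl \cite{Fe} showed that it excludes a large class of solutions obtained by convex integration. However, it can also exclude $(\rho_c,v_c)$. By \cite[Theorem 2]{CK}, for $1\leq\gamma<3$ \emph{there exist} data, producing two sufficiently strong shocks, for which $(\rho_c,v_c)$ is not entropy rate admissible. Markfelder \cite{Ma2} later gave a counterexample to a local version of the criterion, and Chiodaroli, Feireisl, Kreml and Markfelder \cite{CFKM} gave one for the full Euler system. Gimperlein \cite{Gi} showed that the criterion prefers the solutions of Krupa and Sz\'ekelyhidi \cite{KS} and of Horimoto \cite{Ho} to a single contact discontinuity. As far as we know, the question has remained open for general shocks, in particular for weak ones and for $\gamma\geq3$. Nor has any solution with a shock been shown to satisfy the criterion in two dimensions.

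We settle the question for all $\gamma$ and all data. Let $c(\rho)=\sqrt{p'(\rho)}$, and set
\begin{equation}\label{eq:g}
g=\max\Big\{0,\ v_{+2}-v_{-2}-\frac{2}{\gamma-1}\big(c(\rho_-)+c(\rho_+)\big)\Big\}\ \text{ if }\gamma>1,\qquad g=0\ \text{ if }\gamma=1.
\end{equation}
The vacuum region of $(\rho_c,v_c)$ has width $gt$ at time $t$. In particular $g=0$ if there is no vacuum.

\begin{theorem}\label{t:neg}
Let $\gamma\geq1$ and assume that one of the following holds:
\begin{itemize}
\item[(a)] $\gamma\neq3$ and $(\rho_c,v_c)$ contains a shock;
\item[(b)] $|v_{+1}-v_{-1}|>\sqrt3\,g$.
\end{itemize}
Then \eqref{eq:euler}, \eqref{eq:data} has infinitely many admissible weak solutions $(\rho,v)$, each with density bounded away from zero, such that
\[
D_L[\rho,v](0)<D_L[\rho_c,v_c](0)\qquad\text{for all }L>0.
\]
\end{theorem}

\begin{theorem}\label{t:pos}
Let $\gamma\geq1$ and assume that neither (a) nor (b) holds. If a weak solution $(\rho,v)$, admissible or not, agrees with $(\rho_c,v_c)$ up to a time $\tau\geq0$, then there are arbitrarily large $L$ with $D_L[\rho,v](\tau)\geq D_L[\rho_c,v_c](\tau)$.
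\end{theorem}

Together they give our main result.

\begin{theorem}\label{t:main}
Let $p(\rho)=\rho^\gamma$, $\gamma\geq1$. The self-similar solution of \eqref{eq:euler}, \eqref{eq:data} is entropy rate admissible if and only if
\[
|v_{+1}-v_{-1}|\leq\sqrt3\,g\qquad\text{and}\qquad\text{either $\gamma=3$ or it contains no shock.}
\]
The same is true if only admissible competitors are allowed in Definition \ref{d:rate}.
\end{theorem}

Without vacuum, the first condition says that there is no contact discontinuity. The exponent $3$ enters through the identity
\begin{equation}\label{eq:Q}
\eta=\tfrac12\big(\rho v_2^2+p(\rho)\big)+\tfrac12\rho v_1^2+\tfrac12Q(\rho),\qquad Q:=2P-p,\qquad Q''=\gamma(3-\gamma)\rho^{\gamma-2}.
\end{equation}
The function $Q$ already appears in \cite{CK}. The first bracket is constant across a shock at rest. If $Q$ is convex, we gain energy by replacing the shock with a thin layer of intermediate density. If $Q$ is concave, we need a layer in which the density itself oscillates. If $Q=0$, nothing can be gained, and we prove this by duality.

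Section \ref{s:SS} collects the facts we need about self-similar solutions. In Section \ref{s:sub} we introduce fan subsolutions which allow for oscillations of the density. Theorems \ref{t:neg} and \ref{t:pos} are proved in Sections \ref{s:neg} and \ref{s:pos}, and Section \ref{s:rem} contains some final comments.

\section{Self-similar solutions of the Riemann problem}\label{s:SS}

The material of Sections \ref{ss:waves} and \ref{ss:riemann} is classical, see \cite{Da} or \cite[Section 2]{CK}. We write $\xi=x_2/t$, $\lambda_1=v_2-c(\rho)$, $\lambda_3=v_2+c(\rho)$ and
\[
U=(\rho,\rho v),\qquad F_i=(\rho v_i,\ \rho v_iv+p(\rho)\bm e_i),\quad i=1,2,
\]
so that \eqref{eq:euler} reads $\de_tU+\de_1F_1+\de_2F_2=0$.

\subsection{Simple waves}\label{ss:waves}

For $\rho>0$ define
\[
\phi_\pm(\rho)=v_{\pm2}\pm\begin{cases}\displaystyle\int_{\rho_\pm}^\rho\frac{c(r)}{r}\dd r&\text{if }\rho\leq\rho_\pm\\[10pt]
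\displaystyle\sqrt{\frac{(\rho-\rho_\pm)(p(\rho)-p(\rho_\pm))}{\rho\rho_\pm}}&\text{if }\rho\geq\rho_\pm.\end{cases}
\]
These functions are $C^1$, with $\phi_-'<0<\phi_+'$. Let $Z_\pm(\rho)$ be the state with density $\rho$ and velocity $(v_{\pm1},\phi_\pm(\rho))$. The left state $(\rho_-,v_-)$ is joined to $Z_-(\rho)$ by a $1$-wave.
\begin{itemize}
\item For $\rho<\rho_-$ it is a rarefaction wave. Inside it $\lambda_1=\xi$ and $v_2$ is increasing in $\xi$. Its right edge is at $\xi=\phi_-(\rho)-c(\rho)$.
\item For $\rho>\rho_-$ it is a shock with speed $\phi_-(\rho)-j/\rho$, where $j>0$ is the mass flux and $j^2=\rho\rho_-(p(\rho)-p(\rho_-))/(\rho-\rho_-)$. This speed is smaller than the value of $\lambda_1$ on the left and larger than its value on the right.
\end{itemize}
In both cases the distance from $\phi_-(\rho)$ to the wave is a positive continuous function of $\rho$. Symmetrically, a $3$-wave joins $Z_+(\rho)$ to $(\rho_+,v_+)$.

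A jump with speed $\nu$ dissipates $\nu[\eta]-[q_2]$, where $[\,\cdot\,]$ is the right value minus the left value. Let $\D_\pm(\rho)$ be the dissipation of the two waves above. Then $\D_-(\rho)=0$ for $\rho\leq\rho_-$, whereas
\[
\D_-(\rho)=j\left(\frac{p(\rho)-p(\rho_-)}2\Big(\frac1\rho+\frac1{\rho_-}\Big)-\int_{\rho_-}^\rho\frac{p'(r)}r\dd r\right)>0\qquad\text{for }\rho>\rho_-.
\]
The sign is due to the strict convexity of $1/\rho$ as a function of $p$. The formula for $\D_+$ is analogous. Both functions are locally Lipschitz on $(0,\infty)$.

\subsection{Solutions to the Riemann problem}\label{ss:riemann}

If $\phi_+(0+)<\phi_-(0+)$, there is exactly one $\rho_m>0$ with $\phi_-(\rho_m)=\phi_+(\rho_m)=:u_m$. Then $(\rho_c,v_c)$ consists of the $1$-wave ending at $Z_-(\rho_m)$, the $3$-wave starting at $Z_+(\rho_m)$ and, if $v_{-1}\neq v_{+1}$, a contact discontinuity at $\xi=u_m$. The contact discontinuity dissipates no energy. In this case $g=0$.

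Otherwise $\gamma>1$, and we set $\rho_m=0$. The solution consists of two rarefaction waves separated by vacuum for $\phi_-(0+)\leq\xi\leq\phi_+(0+)$, and
\begin{equation}\label{eq:gap}
\phi_+(\rho)-\phi_-(\rho)=g+\frac{4}{\gamma-1}\,c(\rho)\qquad\text{for }\rho<\min\{\rho_-,\rho_+\}.
\end{equation}

\subsection{The dissipation rate}

We call a weak solution of \eqref{eq:euler}, \eqref{eq:data} a \emph{fan solution} if it equals the initial data for $|x_2|>Ct$, for some $C$, and
\[
\de_t\eta+\dv q=-\sum_k d_k\,\delta_0(x_2-\nu_kt)\qquad\text{for }t>0,
\]
with finitely many $d_k\geq0$ and $\nu_k\in\R$. Its \emph{dissipation} is $\D=\sum_kd_k$. A fan solution attains its data in $L^1_{loc}$ and is therefore admissible. The self-similar solution is a fan solution. Its dissipation is $\D_c=\D_-(\rho_m)+\D_+(\rho_m)$ if $\rho_m>0$, and $\D_c=0$ if $\rho_m=0$.

\begin{lemma}\label{l:rate}
For a fan solution and almost every $t\in(0,L/C)$,
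\[
E_L(t)=E_L(0)+2Lt\,\big(q_2(\rho_-,v_-)-q_2(\rho_+,v_+)-\D\big)+O(t^2),
\]
where the error is uniform in $L$.
\end{lemma}

\begin{proof}
Let $\eta^0,q^0$ be the values of $\eta,q$ at the initial data. The functions $\eta-\eta^0$ and $q-q^0$ are bounded, vanish for $|x_2|>Ct$, and satisfy
\[
\de_t(\eta-\eta^0)+\dv(q-q^0)=\big(q_2(\rho_-,v_-)-q_2(\rho_+,v_+)\big)\delta_0(x_2)-\sum_kd_k\,\delta_0(x_2-\nu_kt).
\]
Test this with approximations $\theta(x_1)$ of $\one_{(-L,L)}$ such that $\int|\theta'|=2$, and integrate up to time $t$. The term containing $\theta'$ is at most $2Ct^2\|q-q^0\|_\infty$.
\end{proof}

To prove Theorem \ref{t:neg} it is thus enough to find fan solutions with $\D>\D_c$. Galilean transformations and the reflections $x_i\mapsto-x_i$ map fan solutions to fan solutions and preserve $\D$, so we may choose the frame freely.

\section{Subsolutions}\label{s:sub}

From the theory of convex integration we use only the following result, \cite[Lemma 3.7]{CDK}. The symbol $\mathcal S_0$ stands for the symmetric trace-free $2\times2$ matrices.

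\begin{lemma}\label{l:ci}
Suppose that $\tilde v\in\R^2$, $\tilde u\in\mathcal S_0$ and $C_0>0$ satisfy $\tilde v\otimes\tilde v-\tilde u<\frac{C_0}2\id$, and that $\Omega\subset\R^2\times\R$ is open and nonempty. Then infinitely many $(\underline v,\underline u)\in L^\infty(\R^2\times\R;\R^2\times\mathcal S_0)$ vanish outside $\Omega$, solve $\dv\underline v=0$ and $\de_t\underline v+\dv\underline u=0$, and satisfy
\[
(\tilde v+\underline v)\otimes(\tilde v+\underline v)-(\tilde u+\underline u)=\tfrac{C_0}2\id\qquad\text{a.e. in }\Omega.
\]
\end{lemma}

A \emph{relaxed state} is a vector $z=(\rho,m_1,m_2,\pi_1,\pi_2,e)\in\R^6$. We write $U(z)=(\rho,m)$ and $F(z)=(m_2,\pi)$. A state $(\rho,v)$ of the gas is identified with the relaxed state for which $U(z)=U$, $F(z)=F_2$ and $e=\eta$. Put
\[
R_1=\pi_1-\frac{m_1m_2}\rho,\qquad R_2=\pi_2-\frac{m_2^2}\rho-p(\rho),\qquad
e_{\min}=\frac{|m|^2}{2\rho}+P(\rho)+\frac{R_1^2+R_2^2}{2R_2},
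\]
and
\begin{align*}
\Oc&=\{z:\ \rho>0,\ R_2>0,\ e>e_{\min}\},\\
\Oc'&=\{z:\ z+\alpha\zeta,\ z+\beta\zeta\in\Oc\ \text{ for some }\alpha<0<\beta\text{ and some }\zeta=(1,0,\nu,0,\nu^2,k)\}.
\end{align*}
Both sets are open, and $\Oc\subset\Oc'$.

Let $\omega\subset\R^2$ be open and nonempty, let $\Omega=\{(x,t):(x_2,t)\in\omega\}$ and let $\bar q\in\R$. We say that a bounded pair $(\rho,v)$ on $\Omega$, with $\inf\rho>0$, \emph{realizes $(z,\bar q)$ on $\omega$} if, in the sense of distributions on all of $\R^3$,
\begin{equation}\label{eq:real}
\begin{aligned}
\de_t\big[\one_\Omega(U-U(z))\big]+\de_1\big[\one_\Omega F_1\big]+\de_2\big[\one_\Omega(F_2-F(z))\big]&=0,\\
\de_t\big[\one_\Omega(\eta-e)\big]+\de_1\big[\one_\Omega q_1\big]+\de_2\big[\one_\Omega(q_2-\bar q)\big]&=0.
\end{aligned}
\end{equation}

The energy flux $\bar q$ can be prescribed arbitrarily. The idea of treating it as an independent unknown is due to Markfelder \cite{Ma2} and is also used in \cite{Ho}. The version we need follows from Lemma \ref{l:ci} by a change of frame.

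\begin{lemma}\label{l:flux}
Every $(z,\bar q)\in\Oc\times\R$ has infinitely many realizations on every $\omega$. Their density is the constant $\rho$ of $z$, and $|v|$ is bounded by a continuous function of $(z,\bar q)$.
\end{lemma}

\begin{proof}
Let $\bar v=m/\rho$ and $p=p(\rho)$. Define $R_0$ by $e=\frac12\rho|\bar v|^2+P(\rho)+\frac12(R_0+R_2)$. Since $z\in\Oc$, the matrix $R=\left(\begin{smallmatrix}R_0&R_1\\R_1&R_2\end{smallmatrix}\right)$ is positive definite. Let $V=(0,V_2)$ be determined by
\[
(e+p)\bar v_2+R_2V_2=\bar q.
\]
Apply Lemma \ref{l:ci} on $\{(x-Vt,t):(x,t)\in\Omega\}$ with
\[
\tilde v=\bar v-V,\qquad C_0=|\tilde v|^2+\operatorname{tr}R/\rho,\qquad\tilde u=\tilde v\otimes\tilde v+R/\rho-\tfrac{C_0}2\id.
\]
We evaluate the resulting fields at $(x-Vt,t)$ and call them again $\underline v,\underline u$. They vanish outside $\Omega$. With $\underline S=\underline u+V\otimes\underline v+\underline v\otimes V$ they satisfy
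\begin{equation}\label{eq:lin}
\dv\underline v=0,\qquad\de_t\underline v+\dv\underline S=0.
\end{equation}
Set $v=\bar v+\underline v$. In $\Omega$ we have $|v-V|^2=C_0$ and $v\otimes v=\bar v\otimes\bar v+R/\rho+\underline S$. Taking the trace gives $\eta=e+\rho V\cdot\underline v$, and hence
\[
q=(e+p)v+\rho(v\otimes v)V-\rho(V\cdot\bar v)v=(e+p)\bar v+RV+(e+p-\rho V\cdot\bar v)\,\underline v+\rho\underline SV.
\]
By \eqref{eq:lin} and the symmetry of $\underline S$, the terms containing $\underline v$ and $\underline S$ cancel in both lines of \eqref{eq:real}. The constant parts of $U,F_2,\eta,q_2$ are $U(z),F(z),e,\bar q$. Those of $F_1,q_1$ do not contribute, because $\de_1\one_\Omega=0$.
\end{proof}

The next lemma produces the oscillations of the density. It is a form of Kirchheim's lamination lemma for Hessians \cite{Ki} (see also \cite{AFS}), and we include a short proof. A function is called \emph{piecewise constant} on $\omega$ if it is constant on each of countably many disjoint open sets, the pieces, which cover almost all of $\omega$.

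\begin{lemma}\label{l:lam}
Let $\nu\in\R$, $n=(1,\nu,\nu^2)$, $\alpha<0<\beta$ and $\delta>0$. For every open $\omega\subset\R^2$ there is $h=(h_0,h_1,h_2)\in L^\infty(\R^2;\R^3)$ which vanishes outside $\omega$, solves
\begin{equation}\label{eq:h}
\de_th_0+\de_2h_1=0,\qquad\de_th_1+\de_2h_2=0,
\end{equation}
and is piecewise constant on $\omega$, with each value within $\delta$ of $\alpha n$ or of $\beta n$.
\end{lemma}

\begin{proof}
Splitting $\omega$, we may assume that it is bounded. Let $\Psi=\one_S*\one_{S'}$, where $S,S'$ are squares with no side of $S$ parallel to a side of $S'$. The second derivatives $\de_i\one_S*\de_j\one_{S'}$ of $\Psi$ are linear combinations of indicator functions of parallelograms. Let $\psi$ be the second derivative of $\Psi$ in its first variable. As $\Psi$ has compact support, $\psi$ has mean zero and does not vanish identically. We normalize $\Psi$ so that $\|\psi\|_\infty=1$.

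For $\Phi(x_2,t)=\Psi(x_2-\nu t,\kappa t)$, the field $(\de_2^2\Phi,-\de_2\de_t\Phi,\de_t^2\Phi)$ solves \eqref{eq:h} and equals $\psi(x_2-\nu t,\kappa t)\,n+O(\kappa)$ as $\kappa\to0$. It vanishes outside the parallelogram corresponding to a fixed square containing the support of $\Psi$. Any bounded open set $O$ can be filled, up to a null set, with disjoint homothetic copies of this parallelogram. For any $\kappa'>0$ we thus obtain a solution $b$ of \eqref{eq:h} vanishing outside $O$ and a scalar function $\varphi$, both piecewise constant on $O$, such that
\[
|b-\varphi n|\leq\kappa',\qquad|\varphi|\leq1,\qquad\int_O\varphi=0,\qquad\int_O\varphi^2=c_0|O|.
\]
Here $c_0>0$ is an absolute constant.

Fix $0<\vartheta<\min\{-\alpha,\beta\}$ with $(1+|n|)\vartheta<\delta$, and start from $(h^0,\varphi^0)=(0,0)$. At step $k$, call a piece active if $\alpha+\vartheta\leq\varphi^k\leq\beta-\vartheta$ on it, and let $A_k$ be the union of the active pieces. On each active piece add $\vartheta(b,\varphi)$, with $\kappa'=2^{-k-1}$, to obtain $(h^{k+1},\varphi^{k+1})$. Then $\alpha\leq\varphi^k\leq\beta$ and $|h^k-\varphi^kn|\leq\vartheta$ for all $k$, and
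\[
\int_\omega(\varphi^{k+1})^2=\int_\omega(\varphi^k)^2+c_0\vartheta^2|A_k|.
\]
Hence $|A_k|\to0$. Inactive pieces are never modified, so $h^k$ converges boundedly almost everywhere, and the limit has the required properties.
\end{proof}

\begin{lemma}\label{l:real}
Every $(z,\bar q)\in\Oc'\times\R$ has infinitely many realizations on every $\omega$.
\end{lemma}

\begin{proof}
Take $\alpha,\beta,\nu,k$ from the definition of $\Oc'$ and $h$ from Lemma \ref{l:lam}. Put
\[
z^h=z+(h_0,0,h_1,0,h_2,kh_0),\qquad\bar q^h=\bar q+kh_1.
\]
For small $\delta$, the values of $(z^h,\bar q^h)$ on $\omega$ lie in a compact subset of $\Oc\times\R$. We apply Lemma \ref{l:flux} on each piece. The bounds are uniform, so the identities \eqref{eq:real} for the pieces can be summed. This gives \eqref{eq:real} on $\omega$ with $(z^h,\bar q^h)$ in place of $(z,\bar q)$. By \eqref{eq:h}, the difference between the two versions vanishes.
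\end{proof}

The following notion adapts the fan subsolutions of \cite{CDK}. As in \cite{KM}, we allow classical waves next to the fan.

\begin{definition}[Fan subsolution]\label{d:fan}
A \emph{fan subsolution} consists of densities $\rho_l,\rho_r>0$, speeds $\nu_0<\dots<\nu_N$ and relaxed states $z_1,\dots,z_N\in\Oc'$, $N\geq1$, with the following properties, where $z_0=Z_-(\rho_l)$ and $z_{N+1}=Z_+(\rho_r)$.
\begin{itemize}
\item[(i)] The $1$-wave ending at $z_0$, if present, lies in $\{\xi<\nu_0\}$. The $3$-wave starting at $z_{N+1}$, if present, lies in $\{\xi>\nu_N\}$.
\item[(ii)] $\nu_i\big(U(z_{i+1})-U(z_i)\big)=F(z_{i+1})-F(z_i)$ for $i=0,\dots,N$.
\item[(iii)] With $e_i$ the last component of $z_i$,
\[
\D_*:=q_2(z_0)-q_2(z_{N+1})+\sum_{i=0}^N\nu_i(e_{i+1}-e_i)\geq0.
\]
\end{itemize}
\end{definition}

\begin{proposition}\label{p:subs}
A fan subsolution gives rise to infinitely many fan solutions, each with density bounded away from zero and with dissipation $\D=\D_-(\rho_l)+\D_*+\D_+(\rho_r)$.
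\end{proposition}

\begin{proof}
Let $\bar q_0=q_2(z_0)$ and $\bar q_{i+1}=\bar q_i+\nu_i(e_{i+1}-e_i)$ for $0\leq i<N$. Consider the function of $\xi$ formed by the two classical waves and by the constants $(z_i,\bar q_i)$ in the wedges $\{\nu_{i-1}t<x_2<\nu_it\}$. By (ii), it conserves mass and momentum. Its energy is conserved across $\xi=\nu_0,\dots,\nu_{N-1}$, and it dissipates exactly $\D_*$ at $\xi=\nu_N$. In each wedge we now insert a realization of $(z_i,\bar q_i)$ given by Lemma \ref{l:real}. By \eqref{eq:real}, this changes none of the balance laws.
\end{proof}

\section{Proof of Theorem \ref{t:neg}}\label{s:neg}

By Lemma \ref{l:rate} and Proposition \ref{p:subs}, we have to find a fan subsolution with
\begin{equation}\label{eq:goal}
\D_-(\rho_l)+\D_*+\D_+(\rho_r)>\D_c.
\end{equation}
If there is a shock, then $g=0$. The following three cases therefore cover (a) and (b).

\subsection{Shocks}

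Let $\gamma\neq3$ and $v_{-1}=v_{+1}$, and assume that $(\rho_c,v_c)$ contains a shock. After a change of frame it is a $1$-shock at rest, and $v_{\pm1}=0$. Write $a=\rho_-$ and $b=\rho_m$, so that $a<b$, and put
\[
\bar\rho=\frac{a+b}2,\qquad j=av_{-2}=bu_m>0,\qquad\Pi=\frac{j^2}a+p(a)=\frac{j^2}b+p(b).
\]
By \eqref{eq:Q}, the energies on the two sides of the shock are $\eta_-=\frac12(\Pi+Q(a))$ and $\eta_m=\frac12(\Pi+Q(b))$.

\begin{lemma}\label{l:layer}
There is $\bar e<\frac12(\eta_-+\eta_m)$ such that $\bar z=(\bar\rho,0,j,0,\Pi,\bar e)\in\Oc'$.
\end{lemma}

\begin{proof}
For relaxed states with $m_1=\pi_1=0$ we have $e_{\min}=\frac12(\pi_2+Q(\rho))$.

Let $\gamma<3$. The functions $j^2/\rho+p(\rho)$ and $Q(\rho)$ are strictly convex. The first fact gives $R_2(\bar z)>0$, and the second gives $e_{\min}(\bar z)<\frac12(\eta_-+\eta_m)$. Any $\bar e$ between these two numbers makes $\bar z\in\Oc$.

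Let $\gamma>3$. Along the line $\bar z+(\rho-\bar\rho)\zeta$, with $\zeta=(1,0,\nu,0,\nu^2,k)$, the quantity $R_2$ equals
\[
R(\rho,\nu)=\Pi-2\nu j+\nu^2\bar\rho-\frac{(j-\nu\bar\rho)^2}\rho-p(\rho).
\]
This is strictly concave in $\rho$, and $R(a,0)=R(b,0)=0$. Set
\[
\ell=b-a,\qquad S=\frac{p(b)-p(a)}{\ell},\qquad X=S-p'(a)>0,\qquad Y=p'(b)-S>0.
\]
Using $j^2=abS$, we find at $\nu=0$
\[
\de_\rho R(a,0)=\frac{S\ell+aX}a,\quad\de_\rho R(b,0)=-\frac{S\ell+bY}b,\quad\de_\nu R(a,0)=\frac{j\ell}a,\quad\de_\nu R(b,0)=-\frac{j\ell}b.
\]
So for small $\nu$ the function $R(\cdot,\nu)$ has two zeros $a_\nu<\bar\rho<b_\nu$, with derivatives at $\nu=0$
\[
\dot a=-\frac{j\ell}{S\ell+aX},\qquad\dot b=-\frac{j\ell}{S\ell+bY}.
\]
Let $\Lambda(r_1,r_2)$ be the value at $\bar\rho$ of the affine function which agrees with $p$ at $r_1$ and $r_2$. Then $\de_{r_1}\Lambda(a,b)=-X/2$ and $\de_{r_2}\Lambda(a,b)=Y/2$. Since $S(X-Y)+XY=S^2-p'(a)p'(b)$, we get
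\[
\frac{\mathrm d}{\mathrm d\nu}\Big|_{\nu=0}\Lambda(a_\nu,b_\nu)=\frac{j\ell^2\,\big(S^2-p'(a)p'(b)\big)}{2(S\ell+aX)(S\ell+bY)}.
\]
This is positive: with $y=\frac12\log(b/a)$ we have $S/\sqrt{p'(a)p'(b)}=\sinh(\gamma y)/(\gamma\sinh y)>1$.

Fix a small $\nu>0$ with $\Lambda(a_\nu,b_\nu)>\Lambda(a,b)$. Then choose $a_\nu<r_1<\bar\rho<r_2<b_\nu$ such that still $\Lambda(r_1,r_2)>\Lambda(a,b)$. By concavity, $R(r_i,\nu)>0$. Now $Q=-\frac{\gamma-3}{\gamma-1}\,p$ is a negative multiple of $p$. Hence the affine function $\hat Q$ which agrees with $Q$ at $r_1$ and $r_2$ satisfies $\hat Q(\bar\rho)<\frac12(Q(a)+Q(b))$. We choose
\[
\tfrac12\big(\Pi+\hat Q(\bar\rho)\big)<\bar e<\tfrac12(\eta_-+\eta_m),\qquad k=\tfrac12(\nu^2+\hat Q').
\]
At both points $\bar z+(r_i-\bar\rho)\zeta$ we then have $R_2>0$ and $e-e_{\min}=\bar e-\frac12(\Pi+\hat Q(\bar\rho))>0$. Thus they belong to $\Oc$, and $\bar z\in\Oc'$.
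\end{proof}

We now replace the shock by a thin wedge. Take $\rho_l=a$, so that there is no $1$-wave, and $\rho_r=b+\theta$ with a small $\theta>0$. Let
\[
m_r=\rho_r\phi_+(\rho_r),\qquad\Pi_r=\rho_r\phi_+(\rho_r)^2+p(\rho_r),
\]
and let $\eta_r$ be the energy of $Z_+(\rho_r)$. At $\theta=0$ these quantities equal $j$, $\Pi$ and $\eta_m$. Moreover $\mathrm d\Pi_r/\mathrm d\theta>0$ there, since $\phi_+(b)=u_m>0$ and $\phi_+'>0$. So we can define $\ep>0$ and $\rho_1$ by
\begin{equation}\label{eq:eps}
\Pi_r-\Pi=\ep^2(\rho_r-a),\qquad m_r-j=\ep\,(\rho_r+a-2\rho_1).
\end{equation}
As $\theta\to0$, the number $\ep^2$ is comparable to $\theta$, and consequently $\rho_1\to\bar\rho$. Put $N=1$, $\nu_0=-\ep$, $\nu_1=\ep$ and
\[
z_1=\big(\rho_1,\ 0,\ j-\ep(\rho_1-a),\ 0,\ \Pi+\ep^2(\rho_1-a),\ \bar e\big).
\]
Condition (ii) of Definition \ref{d:fan} holds at $\nu_0$ by inspection, and at $\nu_1$ by \eqref{eq:eps}. For small $\theta$ we have $z_1\in\Oc'$, because $z_1\to\bar z$ and $\Oc'$ is open. Condition (i) holds because the $3$-wave lies to the right of $\phi_+(\rho_r)>u_m>0$. Finally,
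\[
\D_*=q_2(z_0)-q_2(z_2)+\ep(\eta_-+\eta_r-2\bar e)=\D_-(b)+\ep(\eta_-+\eta_m-2\bar e)+O(\ep^2),
\]
and $\D_+(\rho_r)=\D_+(b)+O(\ep^2)$. By Lemma \ref{l:layer}, both (iii) and \eqref{eq:goal} hold for small $\theta$.

\subsection{Contact discontinuities}

Let $v_{-1}\neq v_{+1}$. In this case and the next we take $\rho_l=\rho_r=\rho_*$ slightly larger than $\rho_m$, and we put
\[
p_*=p(\rho_*),\qquad 2d=\phi_+(\rho_*)-\phi_-(\rho_*)>0,\qquad2w=|v_{+1}-v_{-1}|.
\]
We use the frame in which $Z_\pm(\rho_*)$ have velocities $\pm(w,d)$. Both states have the same energy $\eta_*=\frac12\rho_*(w^2+d^2)+P(\rho_*)$, and their energy fluxes $q_2$ are $\pm(\eta_*+p_*)d$.

Assume first that $\rho_m>0$, and let $\ep=\sqrt d$. Then $\ep^2$ is comparable to $\rho_*-\rho_m$. Take $N=1$, $\nu_0=-\ep$, $\nu_1=\ep$ and
\[
z_1=\big(\rho_*(1-\ep),\ 0,\ 0,\ -\rho_*w(\ep-d),\ p_*-\rho_*d(\ep-d),\ e_1\big).
\]
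Condition (ii) is checked directly, and (i) holds for small $\ep$. We have $R_1=O(\ep)$ and $R_2=\gamma p_*\ep+O(\ep^2)$. Therefore, with $e_1=e_{\min}+\ep$, we have $z_1\in\Oc$ and $e_1=P(\rho_*)+O(\ep)$. It follows that
\[
\D_*=-2(\eta_*+p_*)d+2\ep(\eta_*-e_1)=\rho_*w^2\ep+O(\ep^2).
\]
Since $\D_\pm(\rho_*)=\D_\pm(\rho_m)+O(\ep^2)$, both (iii) and \eqref{eq:goal} hold for small $\ep$.

\subsection{Vacuum}

Now let $\rho_m=0$ and $2w>\sqrt3\,g$. For small $\rho_*$ we have $\D_\pm(\rho_*)=\D_c=0$, so we only need $\D_*>0$. Put
\[
\ep=\frac{c(\rho_*)}{2\gamma},\qquad\sigma=p_*-\rho_*\ep^2=\Big(1-\frac1{4\gamma}\Big)p_*,\qquad y=\frac{\sqrt3\,\sigma}{\rho_*\ep},\qquad T=(-\sqrt3\,\sigma,\ \sigma).
\]
By \eqref{eq:gap}, we have $\ep<d$, and $d\to g/2$ as $\rho_*\to0$.

We build a symmetric fan with $N=3$. That is, $\nu_0=-\nu_3$, $\nu_1=-\nu_2$, the state $z_2$ has $m=0$, and $z_1$ is obtained from $z_3$ by reversing the sign of $m$. It then suffices to check (ii) at $\nu_2$ and $\nu_3$.

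Let $\nu_3=d+\ep$. Condition (i) holds because $\ep<c(\rho_*)$. With $\bar v=(w-y,\,d-\ep)$, define $z_3$ by
\[
\rho=\tfrac12\rho_*,\qquad m=\tfrac12\rho_*\bar v,\qquad\pi=\bar v_2\,m+T,\qquad e_3=e_{\min}+p_*.
\]
On both sides of $\xi=\nu_3$ the relative mass flux $m_2-\nu_3\rho$ equals $-\rho_*\ep$. The balance of momentum reads $T=(0,p_*)-\rho_*\ep\,(y,\ep)$, which is true. Further, $R_1=-\sqrt3\,\sigma$ and $R_2=\sigma-2^{-\gamma}p_*\geq p_*/4$. Hence $z_3\in\Oc$ and $e_3=\frac14\rho_*|\bar v|^2+O(p_*)$.

For a small $\rho_2>0$, let
\[
\nu_2=\frac{(d-\ep)\rho_*}{\rho_*-2\rho_2},\qquad
z_2=\Big(\rho_2,\ 0,\ 0,\ T+\tfrac12\rho_*(d-\ep-\nu_2)\bar v,\ e_2\Big),\qquad e_2=2\sigma+\ep p_*.
\]
Then (ii) holds at $\nu_2$. As $\rho_2\to0$ with $\rho_*$ fixed, we have $\nu_2\to d-\ep$, $(R_1,R_2)(z_2)\to T$ and $e_{\min}(z_2)\to2\sigma$. So $0<\nu_2<\nu_3$ and $z_2\in\Oc$ for small $\rho_2$. In the same limit, $\frac12\D_*$ tends to
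\[
-(\eta_*+p_*)d+(d+\ep)(\eta_*-e_3)+(d-\ep)(e_3-e_2)=\ep(\eta_*-2e_3)-p_*d-(d-\ep)e_2.
\]
Since $\rho_*(y^2+\ep^2)=O(p_*)$,
\[
\ep(\eta_*-2e_3)=\rho_*\ep\,(wy+d\ep)+O(\ep p_*)=\sqrt3\,\sigma w+(p_*-\sigma)d+O(\ep p_*).
\]
The limit of $\frac12\D_*$ is therefore
\[
\sqrt3\,\sigma\,\big(w-\sqrt3\,d\big)+O(\ep p_*).
\]
This is positive for small $\rho_*$, because $w>\sqrt3\,g/2$. We fix such a $\rho_*$ and then take $\rho_2$ small. The proof of Theorem \ref{t:neg} is complete.

\section{Proof of Theorem \ref{t:pos}}\label{s:pos}

We bound the energy of a competitor from below by testing \eqref{eq:euler} with a suitable multiplier. Duality arguments of this kind were introduced by Brenier \cite{Br}, and Vorotnikov \cite{Vo} used them to prove versions of Dafermos' principle for strong solutions. Here the multiplier has to be singular at time $\tau$ and has to be continued across shocks.

In this section $|v_{+1}-v_{-1}|\leq\sqrt3\,g$. We fix $\tau\geq0$ and write $s=t-\tau$. The index $c$ marks quantities evaluated at $(\rho_c,v_c)$. We abbreviate $u=v_{c2}$, and primes on functions of $\xi$ denote $\mathrm d/\mathrm d\xi$. In the vacuum region we are free to define $v_c$. We set $u=\xi$ there and let $v_{c1}$ interpolate affinely between $v_{-1}$ and $v_{+1}$. Then $|v_{c1}'|\leq\sqrt3$ in the vacuum region, and $v_{c1}'=0$ elsewhere.

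For $f=p$ or $f=P$, let $f(\rho|r)=f(\rho)-f(r)-f'(r)(\rho-r)\geq0$. The function
\[
W^0=\big(\tfrac12|v_c|^2-P'(\rho_c),\ -v_c\big)
\]
of $\xi$ is bounded and has bounded variation. It is Lipschitz between the shocks. For every state $(\rho,v)$,
\begin{equation}\label{eq:rel}
\eta-\eta_c+W^0\cdot(U-U_c)=\tfrac12\rho|v-v_c|^2+P(\rho|\rho_c).
\end{equation}

\begin{definition}[Multiplier]
Let $I\subset\R$ be open. A locally Lipschitz map $W:I\times(\tau,\tau+s_0)\to\R^3$, $s_0>0$, is a \emph{multiplier on $I$} if $\|W(\cdot,t)\|_{L^\infty(I)}+\|\de_2W(\cdot,t)\|_{L^1(I)}$ is bounded in $t$ and
\[
\Hc_W:=\eta-\eta_c+(W-s\,\de_tW)\cdot(U-U_c)-s\,\de_2W\cdot(F_2-F_{2,c})\geq0
\]
for almost every $(x_2,t)$ and all states $(\rho,v)\in[0,\infty)\times\R^2$.
\end{definition}

\begin{proposition}\label{p:dual}
If $\R$ is covered by finitely many open sets, each carrying a multiplier, then the conclusion of Theorem \ref{t:pos} holds at time $\tau$.
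\end{proposition}

\begin{proof}
Suppose that $D_L[\rho,v](\tau)<D_L[\rho_c,v_c](\tau)$ for all $L\geq L^*$. The two solutions agree at time $\tau$ and have bounded fluxes. Hence
\begin{equation}\label{eq:BV}
\Big|\int_{\R^2}\zeta\cdot(U-U_c)(x,\tau+s)\dd x\Big|\leq Cs\,|D\zeta|(\R^2)
\end{equation}
for smooth compactly supported $\zeta:\R^2\to\R^3$ and, by mollification, for compactly supported $\zeta$ of bounded variation.

\emph{Step 1.} We increase $L^*$ so that all waves lie in $|x_2|<L^*$ at time $\tau$. By self-similarity, $E_L[\rho_c,v_c]$ is then affine in $t$ near $\tau$ for each $L\geq L^*$. So $[L^*,\infty)$ is the union of the closed sets
\[
S_k=\Big\{L\geq L^*:\ \int_{Q_L}(\eta-\eta_c)(x,\tau+s)\dd x\leq-\frac sk\ \text{ for a.e. }s\in\Big(0,\frac1k\Big)\Big\},\qquad k\in\mathbb N.
\]
One of them contains a compact set $S$ of positive measure. The function $\chi(x)=\int_S\one_{Q_L}(x)\dd L$ is nonnegative and Lipschitz. It vanishes outside $Q_M$, where $M=\max S$. By Fubini's theorem, with $\delta=|S|/k$,
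\begin{equation}\label{eq:chi}
\int\chi\,(\eta-\eta_c)\dd x\leq-\delta s\qquad\text{for a.e. small }s.
\end{equation}

\emph{Step 2.} We integrate \eqref{eq:rel} over $Q_M$. Using $M\in S_k$ and \eqref{eq:BV} with $\zeta=\one_{Q_M}W^0(\cdot,\tau+s)$, we obtain
\[
\int_{Q_M}\Big(\tfrac12\rho|v-v_c|^2+P(\rho|\rho_c)\Big)\dd x\leq Cs\qquad\text{for a.e. small }s.
\]
The function $P$ is strictly convex, and $|F_l-F_{l,c}|\leq C(|\rho-\rho_c|+\rho|v-v_c|)$ because the solutions are bounded. Therefore, for $s$ outside a null set,
\begin{equation}\label{eq:L1}
\|F_l-F_{l,c}\|_{L^1(Q_M)}\to0\qquad\text{as }s\to0,\quad l=1,2.
\end{equation}

\emph{Step 3.} Let $W_i$ be the multipliers and $I_i$ the corresponding sets. Take nonnegative $\theta_i\in C_c^\infty(I_i)$ with $\sum_i\theta_i=1$ on $[-M,M]$, and put $\chi_i(x)=\chi(x)\theta_i(x_2)$. The function
\[
J(s)=\frac1s\sum_i\int\chi_i\,W_i\cdot(U-U_c)(x,\tau+s)\dd x
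\]
is bounded for small $s$, by \eqref{eq:BV}. By the weak formulation of \eqref{eq:euler}, it is locally Lipschitz, and for almost every $s$
\[
J'(s)=\frac1{s^2}\sum_i\int\chi_i\,(\eta-\eta_c-\Hc_{W_i})\dd x+\frac1s\sum_{i,l}\int\de_l\chi_i\,W_i\cdot(F_l-F_{l,c})\dd x.
\]
Now $\Hc_{W_i}\geq0$, \eqref{eq:chi} and \eqref{eq:L1} give $J'(s)\leq-\delta/(2s)$ for almost every small $s$. Hence $J(s)\to+\infty$ as $s\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:smooth}
If no shock meets $I\times(\tau,\tau+s_0)$, then $W^0(x_2/t)$ is a multiplier on $I$.
\end{lemma}

\begin{proof}
Let $H=P'(\rho_c)$. Almost everywhere away from the shocks, and also in the vacuum region, we have
\[
\de_tv_c+u\,\de_2v_c+\de_2H\,\bm e_2=0,\qquad\de_tH+u\,\de_2H+p'(\rho_c)\,\de_2u=0.
\]
These equations give, for every state $(\rho,v)$,
\[
\de_tW^0\cdot U+\de_2W^0\cdot F_2=-\rho(v_2-u)\,\de_2v_c\cdot(v-v_c)-\de_2u\,\big(p(\rho)-\rho\,p'(\rho_c)\big).
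\]
We subtract the same identity for the state $(\rho_c,v_c)$ and use \eqref{eq:rel}. With $y=v-v_c$, the result is
\[
\Hc_{W^0}=\tfrac12\rho|y|^2+P(\rho|\rho_c)+\frac st\Big(\rho\,\big(v_{c1}'\,y_1y_2+u'y_2^2\big)+u'\,p(\rho|\rho_c)\Big).
\]
Outside the vacuum region $v_{c1}'=0$ and $u'\geq0$, so $\Hc_{W^0}\geq0$. Inside it $u'=1$. Since $0<s/t\leq1$, it is then enough that
\[
\tfrac12y_1^2+v_{c1}'\,y_1y_2+\tfrac32y_2^2\geq0\qquad\text{for all }y,
\]
and this is the condition $|v_{c1}'|\leq\sqrt3$.
\end{proof}

This proves Theorem \ref{t:pos} when there is no shock. In the remaining case $\gamma=3$, there is at least one shock, $\rho_m>0$ and $v_{-1}=v_{+1}=:w$. We write $c=c(\rho_c)$ and
\[
A=(u-\xi)^2-c^2=(\xi-\lambda_1)(\xi-\lambda_3).
\]

\begin{lemma}\label{l:mu}
In this case there are functions $\mu$ and $K$ of $\xi\in\R$ with the following properties. The function $\mu$ is bounded and nonnegative, and $\mu=\frac12+O(\xi^{-2})$ as $|\xi|\to\infty$. The functions $A\mu$ and $K$ are locally Lipschitz, and
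\begin{equation}\label{eq:adj}
(A\mu)'=K+2(u-\xi)\mu,\qquad K'=3-2\mu\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
On an interval where $(\rho_c,v_c)$ is constant we have $A'=2(\xi-u)$. There \eqref{eq:adj} is equivalent to $K=A\mu'+2A'\mu$ and $A\mu''+3A'\mu'+6\mu=3$. For any constants $\alpha_1,\alpha_3$, a solution of the last equation is
\begin{equation}\label{eq:form}
\mu=\frac12-\frac{\alpha_1}{(\xi-\lambda_1)^2}-\frac{\alpha_3}{(\xi-\lambda_3)^2}.
\end{equation}
We patch such solutions together so that $A\mu$ and $K$ are continuous.

\emph{The intermediate state.} For $i=1,3$, let $\xi_i$ be the speed of the $i$-shock if there is one. Otherwise let $\xi_i$ be the value of $\lambda_i$ in the intermediate state. In that state $\lambda_1\leq\xi_1<\xi_3\leq\lambda_3$, with strict inequalities at shocks. On $(\xi_1,\xi_3)$ we use \eqref{eq:form}. We require $\mu(\xi_i)=0$ if the $i$-wave is a shock, and $\alpha_i=0$ if it is not.

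With one shock, the remaining coefficient is positive and $\mu$ is monotone, so $\mu\geq0$ on $(\xi_1,\xi_3)$. With two shocks, put $X_i=(\xi_i-\lambda_1)^{-2}$ and $Y_i=(\xi_i-\lambda_3)^{-2}$. Then $X_1>X_3$ and $Y_3>Y_1$, and
\[
\alpha_1=\frac{Y_3-Y_1}{2(X_1Y_3-X_3Y_1)}>0,\qquad\alpha_3=\frac{X_1-X_3}{2(X_1Y_3-X_3Y_1)}>0.
\]
So $\mu$ is concave, and again $\mu\geq0$ on $(\xi_1,\xi_3)$.

We now continue to $\xi<\xi_1$. The continuation to $\xi>\xi_3$ is symmetric, since \eqref{eq:adj} is invariant under $(\xi,u,K)\mapsto-(\xi,u,K)$.

\emph{Across a $1$-shock.} Here $A(\xi_1-)>0>A(\xi_1+)$, $\mu(\xi_1+)=0$ and $\mu'(\xi_1+)\geq0$. For $\xi<\xi_1$ we use \eqref{eq:form} with the eigenvalues of the left state, both of which exceed $\xi_1$. We determine the two coefficients by
\[
\mu(\xi_1-)=0,\qquad\mu'(\xi_1-)=\frac{A(\xi_1+)}{A(\xi_1-)}\,\mu'(\xi_1+)\leq0.
\]
This is possible because the Wronskian of $(\xi-\lambda_1)^{-2}$ and $(\xi-\lambda_3)^{-2}$ does not vanish. It makes $A\mu$ and $K$ continuous. The two coefficients are not both zero and $(\xi-\lambda_1)/(\xi-\lambda_3)$ is strictly monotone, so $\mu'$ has at most one zero in $(-\infty,\xi_1]$.

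Suppose that $\mu$ takes a negative value. As $\mu(-\infty)=\frac12$ and $\mu(\xi_1-)=0$, it has a negative minimum at some $\xi_0<\xi_1$. Then $\mu'$ has no zero in $(\xi_0,\xi_1]$ and must be positive there. This contradicts $\mu'(\xi_1-)\leq0$.

\emph{Across a $1$-rarefaction wave.} Let the wave occupy $[\xi_0,\xi_1]$, with $\xi_0=\xi_1$ if it is absent. Inside it $A=0$ and $u-\xi=c$. Also $c'=-\frac12$, because $u+c$ is constant for $\gamma=3$. Thus \eqref{eq:adj} becomes $K=-2c\mu$ and $-2c\mu'+3\mu=3$. We take the solution
\[
\mu=1+\big(2\mu(\xi_1+)-1\big)\Big(\frac{c(\rho_m)}{c}\Big)^3,
\]
which is nonnegative because $c\geq c(\rho_m)$. For $\xi<\xi_0$ we use \eqref{eq:form} with $\alpha_1=0$, and we choose $\alpha_3$ so that $\mu(\xi_0-)$ is half the value of the last formula at $\xi_0$. On $(-\infty,\xi_0)$ the function $\mu$ is then monotone and nonnegative at both ends.

At each edge of the wave, $A\mu=0$ on both sides. On the constant side $K=2A'\mu=-4c\mu$, while inside the wave $K=-2c\mu$ with twice the value of $\mu$. So $K$ is continuous as well.
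\end{proof}

\begin{lemma}\label{l:shock}
In the same case, for $\tau=0$, there is a multiplier on $\R$ of the form $W(x_2/t)$.
\end{lemma}

\begin{proof}
Define
\[
b=\tfrac12K-\xi,\qquad a=A\mu-\xi b-\tfrac12\xi^2,\qquad W=\big(a+\tfrac12w^2,\ -w,\ b\big).
\]
These functions are locally Lipschitz, and \eqref{eq:adj} gives
\begin{equation}\label{eq:ab}
b'=\tfrac12-\mu,\qquad(\xi b)'-a'=-2u\mu,\qquad(\xi a)'=(u^2-c^2)\mu.
\end{equation}
As $\xi\to\pm\infty$ we have $b'=O(\xi^{-2})$. Integrating the last identity gives $a=\frac12(u^2-c^2)+O(|\xi|^{-1})$, and then $a'=((\xi a)'-a)/\xi=O(\xi^{-2})$. So $W$ is bounded and $W'\in L^1(\R)$.

We have $W-t\,\de_tW=(\xi W)'$ and $t\,\de_2W=W'$. Write $m=\rho v_2$ and $\Pi=\rho v_2^2+p(\rho)$. Since $Q=0$ for $\gamma=3$, \eqref{eq:Q} and \eqref{eq:ab} yield
\begin{align*}
\Hc_W&=\tfrac12\rho(v_1-w)^2+\big(\tfrac12-b'\big)(\Pi-\Pi_c)+(\xi a)'(\rho-\rho_c)+\big((\xi b)'-a'\big)(m-m_c)\\
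&=\tfrac12\rho(v_1-w)^2+\mu\,\big(\Pi-\Pi_c+(u^2-c^2)(\rho-\rho_c)-2u(m-m_c)\big)\\
&=\tfrac12\rho(v_1-w)^2+\mu\,\big(\rho(v_2-u)^2+p(\rho|\rho_c)\big)\geq0.\qedhere
\end{align*}
\end{proof}

For $\tau=0$, Theorem \ref{t:pos} now follows from Proposition \ref{p:dual}. Let $\tau>0$, and consider a shock with speed $\nu$. On a small interval around $x_2=\nu\tau$, and for small $s$, the solution $(\rho_c,v_c)$ is a translate of the self-similar solution consisting of this shock alone. If $W$ is given by Lemma \ref{l:shock} for that Riemann problem, then $W((x_2-\nu\tau)/s)$ is a multiplier on the interval. Lemma \ref{l:smooth} provides a multiplier on the complement of smaller closed intervals around the shocks. So Proposition \ref{p:dual} applies again, and Theorem \ref{t:pos} is proved.

\section{Concluding remarks}\label{s:rem}

The advantage of the solutions in Theorem \ref{t:neg} is not confined to the initial instant. By Lemma \ref{l:rate}, for almost every $t>0$,
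\[
\lim_{L\to\infty}\frac{E_L[\rho,v](t)-E_L[\rho_c,v_c](t)}{2L}=-(\D-\D_c)\,t<0.
\]
Part (b) of that theorem also shows that admissible solutions can be non-unique when $(\rho_c,v_c)$ consists of two rarefaction waves separated by a vacuum of positive width.

Convex integration with oscillating density was developed by Markfelder \cite{Ma1} and by D\k{e}biec, Skipper and Wiedemann \cite{DSW}. The latter showed that such oscillations do not enlarge the relevant hull for the equations of mass and momentum. Their role in Lemma \ref{l:layer} is different: for $\gamma>3$ they realize a given mass, momentum and normal momentum flux with less energy.

Theorem \ref{t:main} decides when the self-similar solution satisfies the criterion. We do not claim that it is then the only solution which does, nor that our competitors satisfy the criterion themselves. In particular, we leave open whether any entropy rate admissible solution exists for the data of Theorem \ref{t:neg}. For the full Euler system, non-existence for generic data is conjectured in \cite{CFKM}.

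\begin{thebibliography}{99}

\bibitem{AFS} K. Astala, D. Faraco, L. Sz\'ekelyhidi Jr., Convex integration and the $L^p$ theory of elliptic equations. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 7 (2008), 1--50.

\bibitem{Br} Y. Brenier, The initial value problem for the Euler equations of incompressible fluids viewed as a concave maximization problem. \emph{Comm. Math. Phys.} 364 (2018), 579--605.

\bibitem{CC} G.-Q. Chen, J. Chen, Stability of rarefaction waves and vacuum states for the multidimensional Euler equations. \emph{J. Hyperbolic Differ. Equ.} 4 (2007), 105--122.

\bibitem{CDK} E. Chiodaroli, C. De Lellis, O. Kreml, Global ill-posedness of the isentropic system of gas dynamics. \emph{Comm. Pure Appl. Math.} 68 (2015), 1157--1190.

\bibitem{CFKM} E. Chiodaroli, E. Feireisl, O. Kreml, S. Markfelder, Maximal entropy production principle and the Euler system of gas dynamics. arXiv:2605.26687.

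\bibitem{CK} E. Chiodaroli, O. Kreml, On the energy dissipation rate of solutions to the compressible isentropic Euler system. \emph{Arch. Ration. Mech. Anal.} 214 (2014), 1019--1049.

\bibitem{Da1} C. M. Dafermos, The entropy rate admissibility criterion for solutions of hyperbolic conservation laws. \emph{J. Differential Equations} 14 (1973), 202--212.

\bibitem{Da} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed. Springer, 2016.

\bibitem{DSW} T. D\k{e}biec, J. W. D. Skipper, E. Wiedemann, A general convex integration scheme for the isentropic compressible Euler equations. arXiv:2107.10618.

\bibitem{DS1} C. De Lellis, L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{DS2} C. De Lellis, L. Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.} 195 (2010), 225--260.

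\bibitem{Fe} E. Feireisl, Maximal dissipation and well-posedness for the compressible Euler system. \emph{J. Math. Fluid Mech.} 16 (2014), 447--461.

\bibitem{FK} E. Feireisl, O. Kreml, Uniqueness of rarefaction waves in multidimensional compressible Euler system. \emph{J. Hyperbolic Differ. Equ.} 12 (2015), 489--499.

\bibitem{Gi} H. Gimperlein, Admissibility criteria for convex integration fan solutions and contact discontinuities in the Euler equation. arXiv:2608.02482.

\bibitem{Ho} K. Horimoto, Non-uniqueness of admissible weak solutions to the two-dimensional barotropic compressible Euler system with contact discontinuities. arXiv:2603.23921.

\bibitem{Hs} L. Hsiao, The entropy rate admissibility criterion in gas dynamics. \emph{J. Differential Equations} 38 (1980), 226--238.

\bibitem{Ki} B. Kirchheim, \emph{Rigidity and Geometry of Microstructures}. Lecture Note 16, Max Planck Institute for Mathematics in the Sciences, Leipzig, 2003.

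\bibitem{KM} C. Klingenberg, S. Markfelder, The Riemann problem for the multidimensional isentropic system of gas dynamics is ill-posed if it contains a shock. \emph{Arch. Ration. Mech. Anal.} 227 (2018), 967--994.

\bibitem{KS} S. G. Krupa, L. Sz\'ekelyhidi Jr., Contact discontinuities for 2-D isentropic Euler are unique in 1-D but wildly non-unique otherwise. arXiv:2409.11296.

\bibitem{Ma1} S. Markfelder, \emph{Convex Integration Applied to the Multi-Dimensional Compressible Euler Equations}. Lecture Notes in Mathematics 2294, Springer, 2021.

\bibitem{Ma2} S. Markfelder, A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion. \emph{Nonlinearity} 37 (2024). arXiv:2311.00851.

\bibitem{Vo} D. Vorotnikov, A unified duality framework for barotropic, quantum and Korteweg fluids. arXiv:2602.18917.

\end{thebibliography}

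\end{document}
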